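# The lowest negative K-groups of complex varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n$-dimensional complex variety, not necessarily proper or quasi-projective. We prove the conjecture of Burke, Popa and Shen relating $KH_{1-n}(X)$ to the weight filtration, together with its converse and an integral refinement. If $X$ has rational singularities, we show that $K_{-n}(X)$ and $K_{1-n}(X)$ are finite. We also show that $K_{2-n}(X)$ is the sum of a divisible group and a finitely generated group of the predicted rank.

For threefolds the divisible group vanishes, by the recent proof of Bloch's conjecture. This settles the conjecture on rational singularities in dimension three, with no hypothesis on the singular locus.

## Introduction

The negative $K$-groups of a variety vanish when it is smooth, and so they are invariants of its singularities. In dimension $n$ one has $K_{-i}(X)=0$ for $i>n$, and $K_{-n}(X)\cong KH_{-n}(X)\cong H^n_{\rm cdh}(X,\mathbb Z)$ [CHSW]. Here $KH$ denotes homotopy $K$-theory. Burke, Popa and Shen [BPS] have proposed that the vanishing of the next groups is governed by the mixed Hodge structure on $H^*(X)=H^*(X,\mathbb Q)$.

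### The conjectures

We are concerned with the following predictions of [BPS], made there for arbitrary varieties of dimension $n\ge2$.

**(I)** *Let $i>0$. If $W_{a-i}H^a(X)=0$ for all $a\le 2n-i$, then $KH_{-i}(X)$ is torsion.*

**(II)** *If $X$ has rational singularities, then $K_{-n}(X)$ and $K_{1-n}(X)$ are torsion. If moreover $n\ge3$, then $K_{2-n}(X)\otimes\mathbb Q\cong{\rm gr}^W_2H^n(X)$. The same holds for $KH$ if $X$ is normal and satisfies the weaker condition $D_0$ of Section 4.2.*

Statement (II) is the case $m=0$ of their conjectures on pre-$m$-rational singularities. For $n\le3$ it is the only case.

Normal surfaces were treated by Weibel [We2]. In [BPS], (I) for $i\ge n-1$ and the first half of (II) are proved for *projective* $X$. The second half of (II) is proved there for *isolated* singularities of klt type and, assuming Bloch's conjecture, for isolated rational singularities of threefolds. These results pass to quasi-projective varieties with isolated singularities by compactification. Open varieties with non-isolated singularities are left as a problem.

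### The results

The weight spaces that matter for the three lowest groups are as follows.

| Group | Weight spaces |
|---|---|
| $KH_{-n}$ | $W_0H^n$ |
| $KH_{1-n}$ | $W_0H^{n-1},\ W_1H^n,\ W_2H^{n+1}$ |
| $KH_{2-n}$ | $W_0H^{n-2},\ W_1H^{n-1},\ W_2H^n,\ W_3H^{n+1},\ W_4H^{n+2}$ |

For every variety, $KH_{1-n}(X)$ is torsion if and only if the spaces in its row vanish, and it is then finite (Theorem 2.3). If the spaces in the last row vanish, then $KH_{2-n}(X)$ is the sum of a finite group and a divisible group. The latter is a quotient of a sum of Albanese kernels of surfaces (Theorem 3.3).

For rational singularities, we prove the first half of (II) with "finite" in place of "torsion". We prove the second half modulo the maximal divisible subgroup (Theorem 4.4). For a threefold, $K_{-1}(X)$ is finitely generated of the predicted rank, so (II) holds in full (Theorem 4.5). This last theorem uses Bloch's conjecture for surfaces with $p_g=0$, proved in the preprint [OA]. Nothing else here depends on that preprint.

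The towers of Section 1 are those underlying the weight complexes of Gillet–Soulé [GS] and Bondarko [Bo]. The separation of weight one cohomology into toric, abelian and discrete parts is the technique of Picard 1-motives: see [BVS, §4] in degree one, and [BRS], [BVK] in all degrees. The rational form of Proposition 2.1 can also be extracted from the last two references. Stern earlier used 1-motives to describe $KH_{1-n}$ under restrictions on the singular locus.

For projective varieties, the weight bounds of Section 4.2 come from Park–Popa [PP] and [BPS], and we follow their use of Hodge modules. The Appendix proves the case we need of W. Shen's comparison between Du Bois conditions and $K$-regularity (see [BPS]).

### Some further questions

We do not prove the conjectures in general. For $n\ge4$, the missing part of (II) is exactly the assertion that the divisible subgroup in Theorem 4.4 is torsion. This is a problem of Bloch's type about correspondences between surfaces and threefolds. Beyond $KH_{2-n}$, codimension two cycles on threefolds enter, and our arguments do not apply even modulo divisible groups.

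## Notations

A *variety* is a reduced separated scheme of finite type over $\mathbb C$. A *resolution* is a proper map $f:\tilde X\to X$, with $\tilde X$ smooth and quasi-projective, which induces an isomorphism $f^{-1}(U)\to U$ between dense open subsets. Resolutions exist by Chow's lemma and Hironaka's theorem.

If $H$ is a Hodge structure of weight 2, then ${\rm Hdg}\,H$ is its space of rational classes of type $(1,1)$. The *rank* of an abelian group $A$ is $\dim A\otimes\mathbb Q$.

For a smooth projective surface $S$, we write $T(S)$ for the kernel of the Albanese map on zero-cycles of degree zero. It is divisible, by Roitman's theorem.

## 1. Preliminaries on motives

### 1.1. Motivic cohomology

We use Voevodsky's category of geometric motives over $\mathbb C$, with integral coefficients [Vo]. The cdh-motivic cohomology of a variety $X$ is
$$H^b_M(X,\mathbb Z(j))={\rm Hom}(M(X),\mathbb Z(j)[b]).$$
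For smooth $V$ this group vanishes if $j<0$, $b>2j$ or $b>j+\dim V$, and it is $CH^j(V)$ if $b=2j$. For $j=0$ it vanishes unless $b=0$. For $j=1$ it is $\mathcal O(V)^*$ in degree 1, ${\rm Pic}\,V$ in degree 2, and zero otherwise.

A *block* is a motive $P=M(V)(c)[2c]$, with $V$ smooth, projective and connected, and $c\ge0$. Its *size* is $\dim V+c$. A block of size at most $d$ is a direct summand of $M(V\times\mathbb P^{d-\dim V})$. Hence morphisms between blocks are Chow correspondences, and
$${\rm Hom}(P,P'[i])=0\qquad(i>0).\tag{1}$$
We have $H^b_M(P,\mathbb Z(j))=H^{b-2c}_M(V,\mathbb Z(j-c))$. So, for a block of size at most $d$,
$$H^b_M(P,\mathbb Z(j))=0\qquad\text{if } b>\min(2j,\,j+d).\tag{2}$$

### 1.2. Towers

**Lemma 1.1.** *Let $\dim X=n$. There are distinguished triangles*
$$M_{a-1}\to M_a\to P_a[a]\to M_{a-1}[1],$$
*with $M_a=0$ for $a\ll0$ and $M_a=M(X)$ for $a\ge n$, such that $P_a$ is a finite sum of blocks of size at most $n-a$.*

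*If $X$ is a normal threefold and $f$ is a resolution, we can arrange that every surface $V$ for which $M(V)$ is a block of $P_1$ is birational to an exceptional divisor of $f$.*

*Proof.* Say that a motive has *type $n$* if it is an iterated extension of objects $P[a]$, where $P$ is a block of size at most $\min(n,n-a)$. We call $a$ the *level* of such an object. If $N$ has type $n-1$, then both $N$ and $N[1]$ have type $n$.

Let $U$ be smooth and quasi-projective of dimension at most $n$. Choose a projective compactification with simple normal crossing boundary. By the Gysin triangles, $M(U)$ is an iterated extension of the objects $M(Y)(c)[2c][-c]$, where $Y$ runs over the closed strata and $c$ is the codimension of $Y$. Thus $M(U)$ has type $n$, with all levels $\le0$.

In general, let $f:\tilde X\to X$ be a resolution which is an isomorphism outside a closed set $Z\subset X$, and put $E=f^{-1}(Z)$. We may assume $\dim Z,\dim E<n$. The triangle
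$$M(\tilde X)\oplus M(Z)\to M(X)\to M(E)[1]\xrightarrow{+1}$$
shows by induction that $M(X)$ has type $n$.

By (1), an extension $P'[a']\to N\to P[a]$ splits whenever $a'\ge a$. Using the octahedral axiom, we can therefore put the objects in order of increasing level, and replace those of equal level by their direct sum. This gives the tower.

For a normal threefold we can take $\dim Z\le1$. The blocks of size 2 and level 1 then come from level 0 of $M(E)$. Applying the construction to $E$, we see that they are the motives of smooth projective models of its two-dimensional components. ∎

We fix such a tower. Its connecting maps give a complex of Chow motives $\delta:P_a\to P_{a-1}$.

### 1.3. Spectral sequences

The tower gives a spectral sequence for every cohomological functor. In particular, we have
$$E_1^{a,b}=H^b_M(P_a,\mathbb Z(j))\Rightarrow H^{a+b}_M(X,\mathbb Z(j)),\qquad d_1=\delta^*.\tag{3}$$
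By (2), it follows that $H^m_M(X,\mathbb Z(j))=0$ for $m>n+j$.

Next apply the Hodge realization [Hu]. Since $H^b(P_a)$ is pure of weight $b$, the resulting spectral sequence degenerates at $E_2$, and
$$H^a\bigl(H^b(P_\bullet)\bigr)\cong{\rm gr}^W_bH^{a+b}(X).\tag{4}$$
For a block $P$ of size at most $d$, the space $H^b(P)$ vanishes if $b>2d$, and has type $(d,d)$ if $b=2d$. Hence
$$W_1H^{n+1}(X)=W_3H^{n+2}(X)=0,\qquad W_2H^{n+1}(X)\text{ has type }(1,1).\tag{5}$$

**Lemma 1.2.** *Let $0<i\le n$. The group $KH_{-i}(X)$ has a finite decreasing filtration whose $j$-th graded piece, for $0\le j\le n-i$, is a subquotient of $H^{2j+i}_M(X,\mathbb Z(j))$. The two agree after tensoring with $\mathbb Q$. The last step is a quotient of $H^{2n-i}_M(X,\mathbb Z(n-i))$ by a torsion subgroup.*

*Proof.* There is a convergent spectral sequence [Ha]
$$H^{p-q}_M(X,\mathbb Z(-q))\Rightarrow KH_{-p-q}(X),$$
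and it degenerates rationally [KP]. Its differentials map degree $m$ and weight $j$ to degree $m+2r-1$ and weight $j+r-1$. The vanishing for $m>n+j$ gives the range of $j$. It also shows that no non-zero differential leaves a term with $m=n+j$. ∎

## 2. Weights zero and one: $KH_{1-n}$

### 2.1. The Picard complex

Put
$$L^a=H^0_M(P_a,\mathbb Z(0)),\qquad \Pi^a=H^2_M(P_a,\mathbb Z(1)).$$
Then $L^a$ is a lattice in $H^0(P_a)$, and $H^1_M(P_a,\mathbb Z(1))=L^a\otimes\mathbb C^*$. The group $\Pi^a$ has a summand ${\rm Pic}\,V$ for each block with $c=0$, and a summand $\mathbb Z$ for each block with $c=1$.

Correspondences act on Picard varieties by homomorphisms of algebraic groups. We thus have an exact sequence of complexes
$$0\to A^\bullet\to\Pi^\bullet\to N^\bullet\to0.$$
Here $A^a$ is an abelian variety with rational first homology $H^1(P_a)$. The group $N^a$ is finitely generated, and $N^a\otimes\mathbb Q={\rm Hdg}\,H^2(P_a)$ by the Lefschetz $(1,1)$-theorem.

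From (4) and the semisimplicity of polarizable Hodge structures, we obtain the following.

*(i)* $H^a(L^\bullet\otimes\mathbb C^*)$ is a diagonalizable group of dimension $\dim W_0H^a(X)$.

*(ii)* $H^a(A^\bullet)$ is a proper algebraic group of dimension $\frac12\dim{\rm gr}^W_1H^{a+1}(X)$.

*(iii)* $H^a(N^\bullet)$ is finitely generated, and $H^a(N^\bullet)\otimes\mathbb Q\cong{\rm Hdg}\,{\rm gr}^W_2H^{a+2}(X)$.

**Proposition 2.1.** *Let $X$ be any variety and $a$ any integer.*

*a) $H^a_M(X,\mathbb Z(0))$ is finitely generated of rank $\dim W_0H^a(X)$.*

*b) If $W_1H^{a-1}(X)=W_1H^a(X)=0$, then $H^a_M(X,\mathbb Z(1))$ is finitely generated, and*
$$H^a_M(X,\mathbb Z(1))\otimes\mathbb Q\cong{\rm Hdg}\,{\rm gr}^W_2H^a(X).$$

*Proof.* For $j=0$, the sequence (3) gives $H^a_M(X,\mathbb Z(0))=H^a(L^\bullet)$. This proves *a)*.

For $j=1$ it has two rows, and becomes the exact sequence
$$H^{a-1}(L^\bullet\otimes\mathbb C^*)\to H^a_M(X,\mathbb Z(1))\to H^{a-2}(\Pi^\bullet)\xrightarrow{d_2}H^a(L^\bullet\otimes\mathbb C^*).\tag{6}$$
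Under the hypothesis of *b)*, the outer terms are finite by *(i)*. The groups $H^{a-2}(A^\bullet)$ and $H^{a-1}(A^\bullet)$ are finite by *(ii)*. So $H^a_M(X,\mathbb Z(1))\to H^{a-2}(N^\bullet)$ has finite kernel and cokernel, and *(iii)* concludes the proof. ∎

### 2.2. The connecting map

For the converse of (I), we need to know that the abelian part cannot cancel the toric part. The next lemma is a higher degree form of the vanishing of the edge map in [BVS, §4.1].

**Lemma 2.2.** *The image of $d_2:H^{n-2}(\Pi^\bullet)\to H^n(L^\bullet\otimes\mathbb C^*)$ is finitely generated.*

*Proof.* Let $B$ be the identity component of $\ker(A^{n-2}\to A^{n-1})$. The quotient of $H^{n-2}(\Pi^\bullet)$ by the image of $B$ is finitely generated. So it suffices to show that $d_2$ kills $B$. Since $L^{n+1}=0$, the target of $d_2$ is the torus $G=H^n(L^\bullet)\otimes\mathbb C^*$.

For $U\subset B$ open and non-empty, apply the functor $H^*_M(-\otimes M(U),\mathbb Z(1))$ to the tower. Its spectral sequence again has two rows, and the row $b=1$ is $L^\bullet\otimes\mathcal O(U)^*$.

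Poincaré bundles give a class
$$\xi\in H^2_M(P_{n-2}\otimes M(B),\mathbb Z(1))$$
whose value at each $x\in B$ is $x$. The class $\delta^*\xi$ has value zero at every point. By the seesaw theorem, it vanishes over the members $U$ of an open covering of $B$.

For such $U$, the element $d_2(\xi|_U)\in H^n(L^\bullet)\otimes\mathcal O(U)^*$ defines a morphism $U\to G$. By functoriality its value at $x$ is $d_2(x)$. Thus $d_2|_B$ is a morphism from an abelian variety to a torus, and so it is zero. ∎

### 2.3. The criterion

**Theorem 2.3.** *Let $X$ be a variety of dimension $n\ge2$.*

*a) $KH_{-n}(X)$ is finitely generated of rank $\dim W_0H^n(X)$.*

*b) If $W_1H^n(X)=0$, then $KH_{1-n}(X)$ is finitely generated of rank*
$$\dim W_0H^{n-1}(X)+\dim W_2H^{n+1}(X).$$

*c) If $W_1H^n(X)\ne0$, then $KH_{1-n}(X)$ has uncountable rank.*

*In particular, (I) and its converse hold for $i=n$ and $i=n-1$.*

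*Proof.* Parts *a)* and *b)* follow from Lemma 1.2, Proposition 2.1 and (5).

For *c)*, it suffices by Lemma 1.2 to consider $H^{n+1}_M(X,\mathbb Z(1))$. The long exact sequence (6) gives
$$0\to G/{\rm im}\,d_2\to H^{n+1}_M(X,\mathbb Z(1))\to H^{n-1}(\Pi^\bullet)\to0.$$
If $W_0H^n(X)\ne0$, the left-hand term is a positive-dimensional torus modulo a finitely generated group, by Lemma 2.2. If ${\rm gr}^W_1H^n(X)\ne0$, the right-hand term contains a positive-dimensional abelian variety modulo a finitely generated group. In either case the rank is uncountable. ∎

## 3. Weight two: $KH_{2-n}$

### 3.1. Correspondences between surfaces and threefolds

**Lemma 3.1.** *Let $S$ and $Y$ be smooth projective varieties of pure dimensions 2 and 3, and let $\gamma:M(S)\to M(Y)$ be a correspondence.*

*a) The classes of the cycles in $\gamma^*CH^2(Y)$ span $\gamma^*H^4(Y)$.*

*b) Let $J\subset{\rm Alb}\,S$ be the abelian subvariety corresponding to $\gamma^*H^3(Y)\subset H^3(S)$. Every point of $J$ is the image of $\gamma^*z$ for some algebraically trivial $z\in CH^2(Y)$.*

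*Proof.* Since $H^4(S)$ has type $(2,2)$, semisimplicity shows that $\gamma^*H^4(Y)$ is the image of the Hodge classes of $H^4(Y)$. These are algebraic, by the hard Lefschetz theorem and the $(1,1)$-theorem. This proves *a)*.

For *b)*, let $h$ be an ample class on $Y$, and put
$$N=\gamma_*H^1(S)+h\cdot H^1(Y)\subset H^3(Y).$$
Then $N$ is the orthogonal sum of $N\cap H^3_{\rm prim}(Y)$ and $h\cdot H^1(Y)$. The intersection form is non-degenerate on both summands, by the Hodge–Riemann relations. Hence $H^3(Y)=N\oplus N^\perp$.

The space $\gamma^*(N^\perp)$ is orthogonal to $H^1(S)$, so it is zero. Therefore $\gamma^*N=\gamma^*H^3(Y)$.

Now consider the homomorphism of abelian varieties
$${\rm Pic}^0S\times{\rm Pic}^0Y\to{\rm Alb}\,S,\qquad(u,v)\mapsto{\rm alb}\,\gamma^*(\gamma_*u+h\cdot v).$$
Its image on rational first homology is $\gamma^*N$. So its image is $J$. ∎

### 3.2. The top degree

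Let $n\ge3$. Put $T=\bigoplus_VT(V)$, where $V$ runs over the surfaces for which $M(V)$ is a block of $P_{n-2}$.

**Proposition 3.2.** *Suppose that $W_1H^n(X)=W_3H^{n+1}(X)=0$. Then there is a homomorphism $T\to H^{n+2}_M(X,\mathbb Z(2))$ whose cokernel is finitely generated of rank $\dim W_4H^{n+2}(X)$.*

*Proof.* Use (3) with $j=2$. By (2), the only possible terms of total degree $n+2$ are
$$E_2^{n-d,d+2}={\rm coker}\bigl(H^{d+2}_M(P_{n-d-1},\mathbb Z(2))\to H^{d+2}_M(P_{n-d},\mathbb Z(2))\bigr)$$
for $d=0,1,2$. The maps $\delta^*$ are linear over the motivic cohomology of $\mathbb C$.

*The case $d=0$.* We have $H^2_M(P_n,\mathbb Z(2))=L^n\otimes K_2(\mathbb C)$. So the cokernel is a quotient of $H^n(L^\bullet)\otimes K_2(\mathbb C)$. This is zero, since the first factor is finite and the second is divisible.

*The case $d=1$.* For a smooth curve $C$, the group $H^3_M(C,\mathbb Z(2))=H^1(C,\mathcal K_2)$ is a quotient of $\bigoplus_{x\in C}\mathbb C^*$. It follows that the product
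$$\Pi^{n-1}\otimes\mathbb C^*\to H^3_M(P_{n-1},\mathbb Z(2))$$
is onto. As $\Pi^n=0$, the cokernel in question is a quotient of $H^{n-1}(\Pi^\bullet)\otimes\mathbb C^*$. The first factor is finite, because ${\rm gr}^W_1H^n(X)={\rm gr}^W_2H^{n+1}(X)=0$. So this term vanishes too.

*The case $d=2$.* By (2), no higher differential enters or leaves this term. Hence
$$H^{n+2}_M(X,\mathbb Z(2))=CH^2(P_{n-2})/\delta^*CH^2(P_{n-3}).$$
The group $CH^2(P_{n-2})$ is a sum of Chow groups of zero-cycles of surfaces, curves and points. Its quotient by $T$ is therefore an extension of a lattice in $H^4(P_{n-2})$ by an abelian variety $J$ with rational first homology $H^3(P_{n-2})$.

Write $P_{n-2}$ and $P_{n-3}$ as summands of $M(S)$ and $M(Y)$, as in Section 1.1, with $S$ and $Y$ of pure dimensions 2 and 3. Apply Lemma 3.1 to the composite
$$\gamma:M(S)\to P_{n-2}\xrightarrow{\delta}P_{n-3}\to M(Y).$$
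By (4), the cokernels of $\delta^*$ on $H^3$ and $H^4$ are ${\rm gr}^W_3H^{n+1}(X)=0$ and ${\rm gr}^W_4H^{n+2}(X)$. Part *b)* of the lemma shows that $J$ lies in the image of $CH^2(P_{n-3})$. What remains is a quotient of the lattice, and part *a)* together with (5) gives its rank. ∎

**Theorem 3.3.** *Let $X$ be a variety of dimension $n\ge3$ such that*
$$W_1H^{n-1}(X)=W_1H^n(X)=W_3H^{n+1}(X)=0.$$
*Then $KH_{2-n}(X)\cong D\oplus\Gamma$, where $D$ is a quotient of $T$, hence divisible, and $\Gamma$ is finitely generated of rank*
$$\dim W_0H^{n-2}(X)+\dim{\rm Hdg}\,{\rm gr}^W_2H^n(X)+\dim W_4H^{n+2}(X).$$
*In particular, under the hypothesis of (I) with $i=n-2$, the group $\Gamma$ is finite.*

*Proof.* Let $D$ be the image of $T\to H^{n+2}_M(X,\mathbb Z(2))\to KH_{2-n}(X)$. By Lemma 1.2 and Propositions 2.1 and 3.2, the quotient by $D$ is finitely generated of the stated rank. A divisible subgroup is a direct summand. ∎

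## 4. Rational singularities

### 4.1. Hodge modules

We use Saito's mixed Hodge modules [Sa1], [Sa2], with right $\mathcal D$-modules. The exact functors
$${\rm gr}^F_p{\rm DR}:D^b{\rm MHM}(X)\to D^b_{\rm coh}(X)$$
commute with proper direct images. Duality $\mathbf D$ exchanges the indices $p$ and $-p$. On a point, ${\rm gr}^F_{-r}={\rm gr}_F^r$.

For a module $N$, in a local embedding into a smooth variety with tangent sheaf $\Theta$, the term of degree $-k$ of ${\rm gr}^F_p{\rm DR}\,N$ is
$${\rm gr}^F_{p-k}N\otimes\wedge^k\Theta\qquad(k\ge0).\tag{7}$$

Let $\mathcal C(X)$ be the thick subcategory of those $K$ such that ${\rm gr}^F_p{\rm DR}\,K=0$ for all $p\ge0$.

**Lemma 4.1.** *A complex $K$ lies in $\mathcal C(X)$ if and only if $F_0=0$ on every cohomology module of $\mathbf DK$. These categories are preserved by perverse cohomology, by $j_*$ and $j_!$ for open immersions with locally principal complement, and by $i_x^*$ for closed points $x$.*

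*Proof.* By duality, $K\in\mathcal C(X)$ means that ${\rm gr}^F_p{\rm DR}\,\mathbf DK=0$ for $p\le0$. By (7), this holds if $F_0$ vanishes on the cohomology modules of $\mathbf DK$. Conversely, let $p$ be the least index for which $F_p$ is non-zero on one of these modules. By (7), the cohomology sheaves of ${\rm gr}^F_p{\rm DR}\,\mathbf DK$ are precisely these sheaves $F_p$. So $p>0$ if $K\in\mathcal C(X)$. This proves the criterion, and with it the assertion about perverse cohomology.

For $j$ as stated, $j_*$ and $j_!$ are exact and are exchanged by duality. After a graph embedding, $F_p$ on $j_*N$ or $j_!N$ is generated by derivatives of order $i\ge0$ of certain sections which restrict to sections of $F_{p-i}N$, and are determined by these restrictions ([Sa1, §3.2], [Sa2, §2.8]). Thus $F_0N=0$ implies $F_0j_*N=F_0j_!N=0$.

Finally, $i_{x*}i_x^*$ is locally a composite of functors of the form ${\rm Cone}(j_!j^*\to{\rm id})$. ∎

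**Lemma 4.2.** *Let $K\in\mathcal C(X)$ have perverse cohomology in degrees $\le t$. Then ${\rm gr}_F^rH^a(X,K)=0$ unless $r\ge\max(1,\,a-t+1)$.*

*Proof.* By the perverse spectral sequence and Lemma 4.1, we may assume that $K$ is a module and $t=0$. Choose a compactification $j:X\to\bar X$ whose boundary supports a Cartier divisor, and put $N=j_!\mathbf DK$. This is a module with $F_0N=0$.

The dual of ${\rm gr}_F^rH^a(X,K)$ is $\mathbb H^{-a}(\bar X,{\rm gr}^F_r{\rm DR}\,N)$. By (7), the complex ${\rm gr}^F_r{\rm DR}\,N$ is zero for $r\le0$, and lies in degrees $\ge1-r$ otherwise. So the group can be non-zero only if $r\ge1$ and $-a\ge1-r$. ∎

### 4.2. Bounds on the weights

Let $X$ be normal and irreducible of dimension $n\ge2$, and let $f:\tilde X\to X$ be a resolution. We say that $X$ satisfies $D_0$ if the natural map
$$\underline\Omega^0_X\to Rf_*\mathcal O_{\tilde X}$$
from the zeroth Du Bois complex is a quasi-isomorphism. By Grauert–Riemenschneider vanishing and duality, this is the condition of that name in [BPS]. Rational singularities satisfy $D_0$, since they are Du Bois [Ko].

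**Proposition 4.3.** *Suppose that $X$ satisfies $D_0$.*

*a) ${\rm gr}_F^0H^q(f^{-1}(x))=0$ for all $x\in X(\mathbb C)$ and all $q>0$.*

*b) $W_0H^a(X)=0$ for $a\ge1$, and $W_1H^a(X)=0$ for $a\ge2$. For $a\ge3$, the space ${\rm gr}^W_2H^a(X)$ has type $(1,1)$.*

*c) $W_2H^{n+1}(X)=0$. If $n\ge3$, then $W_3H^{n+1}(X)=W_4H^{n+2}(X)=0$.*

*Proof.* Let $K'$ be the cone of $\mathbb Q_X\to f_*\mathbb Q_{\tilde X}$. By [Sa3], the complex ${\rm gr}^F_p{\rm DR}\,\mathbb Q_X$ is $\underline\Omega^0_X$ for $p=0$, and is zero for $p>0$. So $D_0$ says that $K'\in\mathcal C(X)$. Part *a)* follows from Lemma 4.1 and proper base change.

By the decomposition theorem, $f_*\mathbb Q_{\tilde X}\cong{\rm IC}_X[-n]\oplus R$. We have $H^a(X,R)=0$ for $a\le0$, so the component $\mathbb Q_X\to R$ of the natural map is zero. Hence
$$K={\rm Cone}(\mathbb Q_X\to{\rm IC}_X[-n])$$
is a summand of $K'$, and lies in $\mathcal C(X)$.

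The complex $\mathbb Q_X$ has perverse cohomology in degrees $\le n$. Its perverse cohomology in degree $n$ surjects onto the simple object ${\rm IC}_X$. So Lemma 4.2 applies to $K$ with $t=n-1$. By Hodge symmetry, every Hodge type $(r,s)$ of $H^{a-1}(X,K)$ then satisfies
$$r,s\ge\max(1,\,a-n+1).$$

Since ${\rm IC}_X$ is pure, $IH^a(X)$ has weights $\ge a$, whether or not $X$ is proper. Consider the exact sequence
$$H^{a-1}(X,K)\to H^a(X)\to IH^a(X).$$
It shows that the same inequalities hold for the Hodge types of $W_{a-1}H^a(X)$. This gives *b)* and *c)*. ∎

### 4.3. The $K$-groups

**Theorem 4.4.** *Let $X$ be a normal irreducible variety of dimension $n\ge2$ satisfying $D_0$.*

*a) The groups $KH_{-n}(X)$ and $KH_{1-n}(X)$ are finite.*

*b) If $n\ge3$, the quotient of $KH_{2-n}(X)$ by its maximal divisible subgroup $D$ is finitely generated, and*
$$(KH_{2-n}(X)/D)\otimes\mathbb Q\cong{\rm gr}^W_2H^n(X).$$

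*If $X$ has rational singularities, the same statements hold for $K$ in place of $KH$.*

*Proof.* Part *a)* follows from Theorem 2.3 and Proposition 4.3.

For $n\ge3$, Proposition 4.3 verifies the hypotheses of Theorem 3.3. It also shows that $W_0H^{n-2}(X)=W_4H^{n+2}(X)=0$, and that ${\rm gr}^W_2H^n(X)$ consists of Hodge classes. So only motivic weight one contributes to $(KH_{2-n}(X)/D)\otimes\mathbb Q$, and Proposition 2.1 gives the isomorphism in *b)*.

The last assertion follows from Proposition A.1. ∎

### 4.4. Threefolds

We now use the main theorem of [OA]: *if $V$ is a smooth connected complex projective surface with $p_g(V)=0$, then $T(V)=0$.*

**Theorem 4.5.** *Let $X$ be an irreducible threefold with rational singularities. Then $K_{-3}(X)$ and $K_{-2}(X)$ are finite, $K_{-1}(X)$ is finitely generated, and*
$$K_{-1}(X)\otimes\mathbb Q\cong{\rm gr}^W_2H^3(X).$$
*The same holds for $KH$ if $X$ is normal and satisfies $D_0$.*

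*Proof.* Choose the tower as in the second part of Lemma 1.1. By Theorems 3.3 and 4.4, it suffices to prove that $T=0$. By [OA], it is then enough to show that every exceptional prime divisor $E$ of $f$ has a smooth projective model with $p_g=0$.

Suppose that $f(E)$ is a curve. The fibre $F$ of $f$ over a general point of this curve has dimension one. The map from $H^1(F)$ to the first cohomology of the normalization of $F$ is onto. By Proposition 4.3 *a)*, all components of $F$ are therefore rational. So $E$ is uniruled, and $p_g=0$.

Suppose that $f(E)$ is a point. Then $E$ is a component of a two-dimensional fibre $F$. Take a resolution $\tilde F\to F$ which is an isomorphism outside $Z\subset F$, with $Z$ and its inverse image $Z'$ of dimension at most one. In the exact sequence
$$H^2(F)\to H^2(\tilde F)\oplus H^2(Z)\to H^2(Z'),$$
the last term has type $(1,1)$. Thus ${\rm gr}_F^0H^2(F)$ surjects onto $H^2(\tilde F,\mathcal O)$. The former group vanishes by Proposition 4.3 *a)*, so again $p_g=0$. ∎

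## Appendix: $K$-regularity

**Proposition A.1.** *Let $X$ be irreducible of dimension $n\ge2$, with rational singularities. Then $K_m(X)\cong KH_m(X)$ for $m\le2-n$.*

*Proof.* We first show that a local ring $R=\mathcal O_{X,x}$ of dimension $c\ge2$ is $K_{2-c}$-regular.

We use two results of [CHWW], for normal $R$ and $m\le0$. First, $NK_m(R)=0$ provided that
$$H^{p-m}_{\rm cdh}(R,\Omega^p_{/\mathbb Q})=0\qquad\text{for all }p\ge0\text{ with }p-m>0.$$
Second, $R$ is $K_m$-regular if $NK_j(R)=0$ for all $j\le m$. We must therefore prove that $H^q_{\rm cdh}(R,\Omega^p_{/\mathbb Q})=0$ whenever $q>0$ and $q\ge p+c-2$.

For $q\ge c$, this holds with no hypothesis on the singularities [CHW, §2]. The cdh cohomology of $\Omega^p_{/\mathbb C}$ is computed by $\underline\Omega^p_X$ [HJ], so the case $p=0$ holds because $X$ is Du Bois. Only $(p,q)=(1,c-1)$ remains. We have an exact sequence of cdh sheaves
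$$0\to\Omega^1_{\mathbb C/\mathbb Q}\otimes_{\mathbb C}\mathcal O\to\Omega^1_{/\mathbb Q}\to\Omega^1_{/\mathbb C}\to0.$$
So it suffices to prove that $\mathcal H^{c-1}\underline\Omega^1_X$ vanishes at $x$.

For $c=n$ we argue as in [PSV]. In the analytic topology, the spectral sequence $E_1^{p,q}=\mathcal H^q\underline\Omega^p_X$ abuts to zero in positive degrees, and $E_1^{p,q}=0$ for $p+q>n$ [GNPP]. Since $E_1^{0,n-1}=0$, no non-zero differential enters or leaves $E_1^{1,n-1}$. Hence this term is zero.

For $c<n$, take $X$ affine, and let $H$ be a general hyperplane section. It has rational singularities, and there is a triangle [GNPP]
$$\mathcal O_H(-H)\to\underline\Omega^1_X\otimes^L\mathcal O_H\to\underline\Omega^1_H\xrightarrow{+1}.$$
Therefore $(\mathcal H^q\underline\Omega^1_X)|_H\cong\mathcal H^q\underline\Omega^1_H$ for $q\ge1$. Cutting $n-c$ times, we see from the previous case that the support of $\mathcal H^{c-1}\underline\Omega^1_X$ misses a general linear section of codimension $n-c$. So the support does not contain $x$. This proves the regularity of $R$.

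Now let $\Phi$ be the homotopy fibre of $K\to KH$. For a $K_m$-regular ring, $\pi_j\Phi=0$ for $j\le m$ [We1]. The local rings of $X$ of dimension at most one are regular. Hence the Zariski sheaf $\pi_m\Phi$ has non-zero stalks only at points whose closure has dimension at most $n-3+m$.

Such a sheaf is a filtered union of sheaves with closed support of at most that dimension. So $H^p(X,\pi_m\Phi)=0$ for $p>n-3+m$. The descent spectral sequence
$$H^p(X,\pi_m\Phi)\Rightarrow\pi_{m-p}\Phi(X)$$
gives $\pi_j\Phi(X)=0$ for $j\le2-n$, and the proposition follows. ∎
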